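\documentclass[a4paper,10pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathsf{X}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\heat}{\mathrm{h}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title{A short proof that weakly non-collapsed RCD spaces\\ are non-collapsed}
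\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Brena, Gigli, Honda and Zhu: if the $N$-dimensional density of an $\RCD(K,N)$ space is finite on a set of positive measure, then the reference measure is a constant multiple of $\haus^N$.

The constancy of the density is derived from the scalar Bochner inequality, without tensor calculus or convergence of spaces. Near its pole the heat kernel almost attains equality in this inequality, and an application of Cauchy--Schwarz then shows that the reciprocal of the density commutes with the Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result and some comments}

An $\RCD(K,N)$ space is a metric measure space $(\X,\sfd,\mm)$ with Ricci curvature at least $K$ and dimension at most $N$ in the sense of \cite{LV,Sturm06}, whose Sobolev space is Hilbert \cite{AGS14,Gigli15}. In general the distance does not determine the measure. For non-collapsing limits of $N$-manifolds with a lower Ricci bound, however, the limit of the volume measures is $\haus^N$ \cite{CC}. With this in mind, De Philippis and Gigli \cite{DPG} introduced two notions.

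\begin{definition}
An $\RCD(K,N)$ space $(\X,\sfd,\mm)$ is \emph{non-collapsed} if $\mm=\haus^N$. It is \emph{weakly non-collapsed} if the density
\[
\theta(x):=\lim_{r\to0^+}\frac{\mm(B_r(x))}{\omega_Nr^N}\in(0,\infty],
\qquad\text{where }\ \omega_N:=\frac{\pi^{N/2}}{\Gamma(\frac N2+1)},
\]
is finite $\mm$-a.e.
\end{definition}

They conjectured in \cite[Remark 1.11]{DPG} that the two notions differ only by a normalization, and that it is even enough for $\theta$ to be finite on a set of positive measure. This was proved by Kapovitch--Ketterer \cite{KK} under an upper curvature bound, by Han \cite{Han20} for smooth manifolds, and by Honda \cite{Honda} for compact spaces. Building on Honda's method, Brena, Gigli, Honda and Zhu settled the general case.

\begin{theorem}[{\cite[Theorem 1.3]{BGHZ}}]\label{thm:main}
Let $K\in\R$, $N\in[1,\infty)$ and let $(\X,\sfd,\mm)$ be an $\RCD(K,N)$ space with $\mm(\{\theta<\infty\})>0$. Then $\mm=c\haus^N$ for some $c\in(0,\infty)$.
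\end{theorem}

The purpose of this note is to give a simpler proof. It was already shown in \cite{DPG} that weakly non-collapsed spaces satisfy $\mm=\theta\haus^N$, so the content of the conjecture is the following statement.

\begin{theorem}\label{thm:const}
On every $\RCD(K,N)$ space, $\theta$ coincides $\mm$-a.e.\ with a constant in $(0,\infty]$.
\end{theorem}

We prove Theorem \ref{thm:const} from the Bochner inequality and three standard estimates: the Bishop--Gromov inequality, the Laplacian comparison, and the Gaussian upper bounds for the heat kernel and its time derivatives. The structure theory of $\RCD$ spaces enters only afterwards, through the formula $\mm=\theta\haus^N$.

Let us compare this with earlier work. In \cite{Honda,BGHZ} one embeds $\X$ in $L^2$ by the heat kernel and computes the divergence of the pull-back metrics $g_t$ within the second order calculus of \cite{Gigli18}. One then finds the limits of $g_t$ and of its divergence by blow-up, as in \cite{AHPT}. The outcome is an integration by parts formula for $\mathrm{tr}\,\mathrm{Hess}$ with respect to the Hausdorff measure. This is combined with the constancy of the dimension \cite{BS}, with Han's identity $\mathrm{tr}\,\mathrm{Hess}=\Delta$ \cite{Han18}, and with a proof that $1/\theta$ is locally Sobolev. None of these steps is needed here.

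A recent preprint of Ren \cite{Ren} identifies $\mathrm{tr}\,\mathrm{Hess}-\Delta$ with a distributional derivative of the logarithm of the density. Together with Han's identity this offers another route to Theorem \ref{thm:main}, which passes through Green kernels on $\X\times\R^3$ and again uses Hessians and blow-ups. Both \cite{BGHZ} and \cite{Ren} also obtain information on collapsed spaces, which we do not address.

\subsection{Strategy of the proof}

Put $\xi:=1/\theta$. The Bochner inequality says that for every weight $w\ge0$ a certain symmetric bilinear form $Q_w$ is non-negative. On $\R^N$, with $K=0$, the number $Q_w(u,u)$ is the integral against $w$ of the squared traceless Hessian of $u$, so it vanishes when $u$ is a round paraboloid. Now the multiple
\[
v_{y,t}:=t(4\pi t)^{N/2}p_{y,t}
\]
of the heat kernel with pole $y$ equals $te^{-|x-y|^2/4t}$ on $\R^N$. At scales much smaller than $\sqrt t$ this is close to the paraboloid $t-|x-y|^2/4$. We therefore choose the weight $w=p_{y,\eps t}$, with $\eps$ small. On any $\RCD(K,N)$ space we shall find that
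\[
\lim_{t\to0^+}Q_w(v_{y,t},v_{y,t})\le N^2\eps^2\xi(y)^2 .
\]
By Cauchy--Schwarz, for a fixed function $f$ the quantity $Q_w(f,v_{y,t})$ is then $O(\eps)$ on average in $y$. On the other hand, integration by parts gives
\[
Q_w(f,v_{y,t})=\int_\X S_t(x,y)f(x)\dm(x)+\frac{\xi(y)\Delta f(y)}{2(1+\eps)^{N/2+1}}+o(1)
\qquad\text{as }t\to0^+,
\]
where the kernel $S_t$ is \emph{symmetric}. We never compute the limit of the term containing $S_t$: it cancels when we integrate against a second function $g$ and antisymmetrize in $f$ and $g$. What remains, as $\eps\to0^+$, is
\[
\int_\X\xi\,(g\Delta f-f\Delta g)\dm=0 .
\]
So multiplication by $\xi$ commutes with the heat flow. Since the heat kernel is positive, $\xi$ is constant.

Three of the underlying ideas are borrowed. The idea of reaching $\xi$ through the symmetry and the short time behaviour of expressions quadratic in the heat kernel comes from \cite{Honda,BGHZ}. Gaining information from the Bochner inequality by testing it on well chosen functions is the principle of Bakry's self-improvement \cite{Bakry}, see also \cite{Savare,Han18}. Finally, Lemma \ref{le:gauss} is an $L^1$ version of the comparison argument of Cheeger--Yau \cite{CY}. It replaces the blow-up by which the short time asymptotics of the heat kernel are obtained in \cite{AHT}.

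\section{Preliminaries}

We adopt the following conventions.
\begin{itemize}
\item $(\X,\sfd,\mm)$ is an $\RCD(K,N)$ space with $N\in[1,\infty)$. The metric is complete and separable, and $\mm$ has full support and is finite on bounded sets. We assume that $K\le0$, which is no restriction, and that $\X$ is not a point, in which case $\theta=\infty$.
\item We fix $o\in\X$ and write $|x|:=\sfd(x,o)$. We put $\nu:=N/2$ and $\xi:=1/\theta$, with $1/\infty=0$.
\item The constants $C>0$ may depend on the space, on $o$, on the order of the derivatives involved and on data that have been fixed. They do not depend on the space and time variables.
\end{itemize}

\subsection{Definition and comparison inequalities}

A metric measure space is $\RCD(K,N)$ if its Cheeger energy is quadratic, $\mm(B_r(o))\le Ce^{Cr^2}$, Sobolev functions with $|\nabla u|\le1$ have $1$-Lipschitz representatives, and the \emph{Bochner inequality}
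\begin{equation}\label{eq:bochner}
\frac12\int_\X|\nabla u|^2\Delta w\dm\ge\int_\X w\Big(\langle\nabla\Delta u,\nabla u\rangle+K|\nabla u|^2+\frac{(\Delta u)^2}N\Big)\dm
\end{equation}
holds whenever $u,w\in D(\Delta)$, $\Delta u\in H^{1,2}$, $w\ge0$ and $w,\Delta w\in L^\infty$. This is the definition used in \cite{BGHZ}. For its equivalence with the one by optimal transport see \cite{AGS15,EKS,CM,Li}.

The \emph{Bishop--Gromov inequality} \cite[II, Theorem 2.3]{Sturm06} states that $r\mapsto\mm(B_r(y))/V(r)$ is non-increasing, where the model volume $V$ satisfies $\omega_Nr^N\le V(r)\le\omega_Nr^Ne^{Cr}$. Hence $\X$ is proper, $\theta$ is a well defined Borel function, and for $y\in\X$, $r\in(0,1]$, $\lambda>0$ we have
\begin{equation}\label{eq:BG}
\mm(B_{\lambda r}(y))\le Ce^{C\lambda}\,\mm(B_r(y)),\qquad
\frac{r^N}{\mm(B_r(y))}\le Ce^{C|y|},\qquad
\xi(y)\le Ce^{C|y|}.
\end{equation}
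For the last two bounds one uses $B_1(o)\subseteq B_{1+|y|}(y)$.

For $y\in\X$ the function $\rho:=\sfd(\cdot,y)$ satisfies $|\nabla\rho|=1$ $\mm$-a.e.\ \cite{Cheeger}. The \emph{Laplacian comparison} \cite[Corollary 5.15]{Gigli15}, combined with $s\coth s\le1+s$, gives
\begin{equation}\label{eq:lapcomp}
-\int_\X\big\langle\nabla\varphi,\nabla\tfrac{\rho^2}2\big\rangle\dm\le\int_\X\varphi\,\big(N+\sqrt{|K|N}\,\rho\big)\dm
\end{equation}
for every Lipschitz $\varphi\ge0$ with bounded support. (If $N=1$, apply it with $N'>1$ and let $N'\to1$.)

\subsection{Heat flow and Gaussian estimates}

The heat flow $\heat_t=e^{t\Delta}$ has a positive symmetric kernel $p(x,y,t)=p_{y,t}(x)$ with $\int_\X p_{y,t}\dm=1$. The kernel and all its time derivatives are continuous, and $\Delta^jp_{y,t}=\partial_t^jp_{y,t}$ (see \cite{Sturm95,Sturm96,AGS14}). For every $j\ge0$ we have the \emph{Gaussian upper bound}
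\begin{equation}\label{eq:gaussian}
|\partial_t^jp(x,y,t)|\le\frac C{t^j}\,\gamma_{y,t}(x),\qquad
\gamma_{y,t}(x):=\frac{e^{-\sfd(x,y)^2/5t}}{\mm(B_{\sqrt t}(y))},\qquad\forall x,y\in\X,\ t\in(0,1].
\end{equation}
The case $j=0$ is \cite[Theorem 1.2]{JLZ}, and it implies the others by \cite[Theorem 4]{Davies}; see also \cite[Corollary 2.7]{Sturm95}.

We record two consequences. Summing over annuli of width $\sqrt t$ and using \eqref{eq:BG} gives
\begin{equation}\label{eq:conc}
\int_\X\gamma_{y,t}\dm\le C,\qquad\int_\X\sfd(\cdot,y)\,\gamma_{y,t}\dm\le C\sqrt t .
\end{equation}
Thus the measures $\gamma_{y,t}\mm$ have bounded mass and concentrate at $y$ as $t\to0^+$.

Next, let $\psi\in C_c(\X)$. Then $\Delta^j\heat_s\psi(x)=\int_\X\psi\,\partial_s^jp_{x,s}\dm$ is continuous in $(x,s)\in\X\times(0,\infty)$, and $\heat_s\psi\to\psi$ pointwise as $s\to0^+$. Since $e^{-\sfd^2/5s}\le e^{-\sfd^2/10}e^{-\sfd^2/10s}$ for $s\le1$, the same summation over annuli gives
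\begin{equation}\label{eq:decay}
|\Delta^j\heat_s\psi(x)|\le Cs^{-j}e^{-|x|^2/C}\qquad\forall x\in\X,\ s\in(0,1].
\end{equation}
Volumes grow at most exponentially, so the right hand side is integrable in $x$ even after multiplication by any exponential of $|x|$.

\subsection{Density and Hausdorff measure}

The following known fact is used only to pass from Theorem \ref{thm:const} to Theorem \ref{thm:main}.

\begin{proposition}\label{prop:RN}
If $\theta<\infty$ $\mm$-a.e., then $\haus^N\ll\mm$ and $\mm=\theta\haus^N$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.12]{DPG} we have $\mm=\vartheta\haus^N$ for a function $\vartheta$ that equals $\theta$ $\mm$-a.e. Since $\theta>0$ everywhere, the density theorem \cite[Theorem 2.4.3]{AT} gives $\haus^N\ll\mm$. Hence $\vartheta=\theta$ also $\haus^N$-a.e.
\end{proof}

\section{Testing the Bochner inequality with the heat kernel}

\subsection{Products of heat kernels as \texorpdfstring{$t\to0^+$}{t tends to 0}}

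We begin by showing that at a point of finite density the heat kernel is asymptotically a Gaussian.

\begin{lemma}\label{le:gauss}
Let $\theta(y)<\infty$, $\rho:=\sfd(\cdot,y)$ and $G_t:=(4\pi t)^{-\nu}e^{-\rho^2/4t}$. Then, as $t\to0^+$,
\[
\int_\X G_t\dm\to\theta(y)\qquad\text{and}\qquad\|G_t-\theta(y)p_{y,t}\|_{L^1}\to0 .
\]
\end{lemma}

\begin{proof}
In this proof $t\le1$ and $C$ may depend on $y$. By Fubini's theorem, \eqref{eq:BG} and dominated convergence,
\[
\int_\X G_t\dm=\int_0^\infty\frac{\mm(B_{\sqrt{4t\lambda}}(y))}{(4\pi t)^\nu}\,e^{-\lambda}\,\di\lambda
\ \to\ \theta(y)\,\frac{\omega_N}{\pi^\nu}\int_0^\infty\lambda^\nu e^{-\lambda}\,\di\lambda=\theta(y).
\]
Also, $\theta(y)<\infty$ implies $G_t\le C\gamma_{y,t}$, so that $\int_\X\rho\,G_t\dm\le C\sqrt t$ by \eqref{eq:conc}.

We have $\nabla G_s=-\frac{G_s}{2s}\nabla\frac{\rho^2}2$ and $\partial_sG_s=(\frac{\rho^2}{4s^2}-\frac N{2s})G_s$. Thus \eqref{eq:lapcomp}, with $\varphi G_s/2s$ in place of $\varphi$, gives
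\[
\int_\X\big(\varphi\,\partial_sG_s+\langle\nabla\varphi,\nabla G_s\rangle\big)\dm\le\frac Cs\int_\X\varphi\,\rho\,G_s\dm .
\]
By density this holds for every non-negative $\varphi\in H^{1,2}$. Taking $\varphi=\heat_{t-s}\psi$, where $\psi\in C_c(\X)$ and $0\le\psi\le1$, we obtain
\[
\frac{\di}{\di s}\int_\X G_s\,\heat_{t-s}\psi\dm\le\frac C{\sqrt s}\qquad\forall s\in(0,t).
\]
As $s\to0^+$ the measure $G_s\mm$ concentrates at $y$ and its mass tends to $\theta(y)$, so the integral on the left tends to $\theta(y)\heat_t\psi(y)$. Integration over $(0,t)$ therefore yields
\[
\int_\X\big(G_t-\theta(y)p_{y,t}\big)\psi\dm\le C\sqrt t ,
\]
with $C$ independent of $\psi$. Hence the positive part of $G_t-\theta(y)p_{y,t}$ tends to $0$ in $L^1$. The integral of this function tends to $0$ by the first claim, so its negative part tends to $0$ as well.
\end{proof}

For $y\in\X$, $t\in(0,\frac12)$ and $a_1,a_2,a_3\in(0,2)$ we put
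\[
\begin{split}
I_{y,t}(a_2,a_3)&:=(4\pi t)^{\nu}\int_\X p_{y,a_2t}\,p_{y,a_3t}\dm,\\
J_{y,t}(a_1,a_2,a_3)&:=(4\pi t)^{2\nu}\int_\X p_{y,a_1t}\,p_{y,a_2t}\,p_{y,a_3t}\dm,
\end{split}
\]
and we write $\partial_i$ for the derivative in $a_i$.

\begin{proposition}\label{prop:products}
The functions $I_{y,t}$, $J_{y,t}$ and each of their partial derivatives are bounded by $Ce^{C|y|}$, locally uniformly in the $a_i$. Moreover, for every $y\in\X$, as $t\to0^+$ we have
\[
I_{y,t}\to\xi(y)(a_2+a_3)^{-\nu},\qquad J_{y,t}\to\xi(y)^2(a_1a_2+a_2a_3+a_3a_1)^{-\nu},
\]
with convergence of all the partial derivatives.
\end{proposition}

\begin{proof}
By \eqref{eq:gaussian}, \eqref{eq:conc} and \eqref{eq:BG} we have, locally uniformly in $a\in(0,2)$,
\begin{equation}\label{eq:norms}
\|\partial_a^jp_{y,at}\|_{L^1}\le C,\qquad
t^\nu\|\partial_a^jp_{y,at}\|_{L^\infty}\le\frac{Ct^\nu}{\mm(B_{\sqrt{at}}(y))}\le Ce^{C|y|}.
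\end{equation}
The first claim follows by differentiating under the integral sign, as \eqref{eq:gaussian} allows, and estimating one factor in $L^1$ and the others in $L^\infty$. By the Arzel\`a--Ascoli theorem it remains only to prove the pointwise convergence of $I_{y,t}$ and $J_{y,t}$.

If $\xi(y)=0$, then $t^\nu\|p_{y,at}\|_{L^\infty}\to0$ by \eqref{eq:norms}, and both limits are $0$. Suppose that $\xi(y)>0$. Since $t^\nu p_{y,at}$ and $t^\nu G_{at}$ are bounded uniformly in $t$, Lemma \ref{le:gauss} lets us replace the factors $p_{y,a_it}$ by $\xi(y)G_{a_it}$, one at a time, with an error that tends to $0$. A product of $k$ Gaussians is a Gaussian:
\[
(4\pi t)^{(k-1)\nu}\prod_iG_{a_it}=\Big(\frac1\alpha\prod_ia_i\Big)^{-\nu}G_{\alpha t},
\qquad\text{where }\ \frac1\alpha=\sum_i\frac1{a_i}.
\]
As $\xi(y)\int_\X G_{\alpha t}\dm\to1$, the cases $k=2$ and $k=3$ give the two limits.
\end{proof}

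\subsection{The Bochner form}

Let $\cA$ be the vector space of the functions $u$ such that $u\in D(\Delta^j)$ and $\Delta^ju\in L^\infty$ for every $j\ge0$. It contains $p_{y,t}$ and $\heat_t\psi$ for $t\in(0,1]$ and $\psi\in C_c(\X)$. For $u,v,w\in\cA$ we define
\[
\begin{split}
Q_w(u,v):={}&\frac12\int_\X\Big(\langle\nabla u,\nabla v\rangle\Delta w-w\langle\nabla\Delta u,\nabla v\rangle-w\langle\nabla u,\nabla\Delta v\rangle\Big)\dm\\
&-\int_\X w\Big(K\langle\nabla u,\nabla v\rangle+\frac{\Delta u\,\Delta v}N\Big)\dm .
\end{split}
\]
If $w\ge0$, this symmetric bilinear form is non-negative by \eqref{eq:bochner}, and therefore
\begin{equation}\label{eq:CS}
|Q_w(u,v)|\le Q_w(u,u)^{1/2}\,Q_w(v,v)^{1/2}.
\end{equation}

The form $Q_w$ can be written without gradients, in the same way as $\Gamma$ and $\Gamma_2$ are defined from the generator in \cite{BE}. We use the notation
\[
\Delta_1^i\Delta_2^j\Delta_3^l[u,v,w]:=\int_\X\Delta^iu\,\Delta^jv\,\Delta^lw\dm,
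\]
extended linearly to polynomials in the commuting symbols $\Delta_1,\Delta_2,\Delta_3$, and we put
\[
L:=\tfrac12(\Delta_3-\Delta_1-\Delta_2).
\]
The Leibniz rule gives $\int_\X uv\,\Delta w\dm=-\int_\X(u\langle\nabla v,\nabla w\rangle+v\langle\nabla u,\nabla w\rangle)\dm$. Subtracting the two analogous identities for $\Delta u$ and $\Delta v$, we get $\int_\X w\langle\nabla u,\nabla v\rangle\dm=L[u,v,w]$. Applying this to each gradient term in $Q_w$ yields
\begin{equation}\label{eq:Q}
Q_w(u,v)=\Big(L^2-KL-\frac1N\Delta_1\Delta_2\Big)[u,v,w].
\end{equation}

Now fix $\eps\in(0,1)$, on which the constants $C$ may depend. For $y\in\X$ and $t\in(0,\frac12)$ we set
\[
Q_{y,t}:=Q_{p_{y,\eps t}},\qquad v_{y,t}:=t(4\pi t)^\nu p_{y,t}.
\]
The next proposition evaluates the three terms of \eqref{eq:CS} for these choices.

\begin{proposition}\label{prop:three}
Let $f\in\cA$ have continuous Laplacian. Then the following hold.
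\begin{itemize}
\item[i)] For every $t\in(0,\frac12)$,
\[
\int_\X Q_{y,t}(f,f)\dm(y)=E(f):=\int_\X\Big(\big(1-\tfrac1N\big)(\Delta f)^2-K|\nabla f|^2\Big)\dm .
\]
\item[ii)] For every $y\in\X$,
\[
Q_{y,t}(v_{y,t},v_{y,t})\le Ce^{C|y|}\qquad\text{and}\qquad\lim_{t\to0^+}Q_{y,t}(v_{y,t},v_{y,t})\le N^2\eps^2\xi(y)^2 .
\]
\item[iii)] There is a kernel $S_t(x,y)=S_t(y,x)$, independent of $f$, with $\int_\X|S_t(\cdot,y)|\dm\le Ct^{-1}e^{C|y|}$, such that the remainder
\[
R_tf(y):=Q_{y,t}(f,v_{y,t})-\int_\X S_t(x,y)f(x)\dm(x)
\]
satisfies, for every $y\in\X$,
\[
|R_tf(y)|\le Ce^{C|y|}\qquad\text{and}\qquad\lim_{t\to0^+}R_tf(y)=\frac{\xi(y)\Delta f(y)}{2(1+\eps)^{\nu+1}} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
i) Integrate the definition of $Q_{y,t}(f,f)$ in $y$, using
\[
\int_\X p(x,y,r)\dm(y)=1\qquad\text{and}\qquad\int_\X\partial_rp(x,y,r)\dm(y)=0
\]
at $r=\eps t$. Fubini's theorem applies by \eqref{eq:gaussian}, \eqref{eq:conc} and the symmetry of $p$. The claim follows because $-\int_\X\langle\nabla\Delta f,\nabla f\rangle\dm=\int_\X(\Delta f)^2\dm$.

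\medskip

ii) The heat equation reads $t\Delta p_{y,a_it}=\partial_ip_{y,a_it}$. Hence, with $\Lambda:=\frac12(\partial_3-\partial_1-\partial_2)$, formula \eqref{eq:Q} becomes
\[
Q_{y,t}(v_{y,t},v_{y,t})=\Big(\Lambda^2-tK\Lambda-\frac1N\partial_1\partial_2\Big)J_{y,t}\,(1,1,\eps).
\]
Proposition \ref{prop:products} gives the bound. It also shows that the limit is the value at $(1,1,\eps)$ of $\xi(y)^2(\Lambda^2-\frac1N\partial_1\partial_2)\sigma^{-\nu}$, where $\sigma:=a_1a_2+a_2a_3+a_3a_1$. From
\[
\Lambda\sigma=-a_3,\qquad\Lambda^2\sigma=-\tfrac12,\qquad\partial_1\sigma\,\partial_2\sigma=\sigma+a_3^2,\qquad\partial_1\partial_2\sigma=1
\]
we compute
\[
\begin{split}
\Lambda^2\sigma^{-\nu}&=\nu(\nu+1)\,a_3^2\,\sigma^{-\nu-2}+\tfrac\nu2\,\sigma^{-\nu-1},\\
\partial_1\partial_2\sigma^{-\nu}&=\nu(\nu+1)\,a_3^2\,\sigma^{-\nu-2}+\nu^2\sigma^{-\nu-1}.
\end{split}
\]
Since $\nu^2/N=\nu/2$, the terms in $\sigma^{-\nu-1}$ cancel. This is where we use that the exponent in the definition of $\theta$ is the same $N$ as in the Bochner inequality. The limit is therefore
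\[
\frac{(N-1)(N+2)}{4(1+2\eps)^{\nu+2}}\,\eps^2\xi(y)^2\le N^2\eps^2\xi(y)^2 .
\]

iii) Put
\[
q(x,y):=(4\pi t)^\nu p(x,y,a_2t)\,p(x,y,a_3t),\qquad M:=\tfrac12(\partial_3-\partial_2).
\]
Below, $q$ and its derivatives are evaluated at $(a_2,a_3)=(1,\eps)$. They are all symmetric in $x$ and $y$. By \eqref{eq:gaussian} for the first factor and \eqref{eq:norms} for the second, each of them is bounded in absolute value by $Ce^{C|y|}\gamma_{y,t}(x)$.

In \eqref{eq:Q} the symbol $\Delta_2$ now acts as $t^{-1}\partial_2$, and $L$ acts as $t^{-1}M-\frac12\Delta_1$. Expanding the square, and integrating in the variable $x$, we get
\[
\begin{split}
Q_{y,t}(f,v_{y,t})={}&\int_\X f\,\big(t^{-1}M^2-KM\big)q\dm-\int_\X\Delta f\,\big(M+\tfrac1N\partial_2\big)q\dm\\
&+t\int_\X\big(\tfrac14\Delta^2f+\tfrac K2\Delta f\big)\,q\dm .
\end{split}
\]
Define $S_t:=(t^{-1}M^2-KM)q$, so that $R_tf(y)$ is the sum of the last two terms. The bounds on $S_t$ and $R_tf$ follow from \eqref{eq:conc}, which also shows that the last term tends to $0$. As $\Delta f$ is bounded and continuous, \eqref{eq:conc} allows us to replace $\Delta f(x)$ by $\Delta f(y)$ in the middle term, with an error that tends to $0$. Since $\int_\X q(\cdot,y)\dm=I_{y,t}$, Proposition \ref{prop:products} gives
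\[
\lim_{t\to0^+}R_tf(y)=-\xi(y)\Delta f(y)\,\big(M+\tfrac1N\partial_2\big)(a_2+a_3)^{-\nu}\Big|_{(1,\eps)}
=\frac{\xi(y)\Delta f(y)}{2(1+\eps)^{\nu+1}},
\]
because $M$ annihilates functions of $a_2+a_3$.
\end{proof}

\section{Proof of the main results}

We first combine the three parts of Proposition \ref{prop:three}.

\begin{proposition}[Commutation formula]\label{prop:comm}
Let $f=\heat_{s_1}\psi_1$ and $g=\heat_{s_2}\psi_2$, where $\psi_1,\psi_2\in C_c(\X)$ and $s_1,s_2\in(0,1)$. Then
\[
\int_\X\xi\,(g\Delta f-f\Delta g)\dm=0 .
\]
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$. Proposition \ref{prop:three} applies to both $f$ and $g$. Its bounds grow at most exponentially in $|y|$, while $f$ and $g$ have the Gaussian decay \eqref{eq:decay}. This justifies the use of Fubini's theorem and of dominated convergence below.

Since $S_t$ is symmetric, $\iint S_t(x,y)\big(f(x)g(y)-g(x)f(y)\big)\dm(x)\dm(y)=0$. Hence
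\begin{equation}\label{eq:antisym}
\int_\X(g\,R_tf-f\,R_tg)\dm=\int_\X\Big(g(y)\,Q_{y,t}(f,v_{y,t})-f(y)\,Q_{y,t}(g,v_{y,t})\Big)\dm(y).
\end{equation}
By \eqref{eq:CS}, the Cauchy--Schwarz inequality in $L^2(\X,\mm)$ and item i),
\[
\Big|\int_\X g(y)\,Q_{y,t}(f,v_{y,t})\dm(y)\Big|^2\le E(f)\int_\X g(y)^2\,Q_{y,t}(v_{y,t},v_{y,t})\dm(y),
\]
and the same holds with $f$ and $g$ exchanged. We let $t\to0^+$ in \eqref{eq:antisym}, using item iii) on the left and item ii) on the right, and obtain
\[
\frac1{2(1+\eps)^{\nu+1}}\Big|\int_\X\xi\,(g\Delta f-f\Delta g)\dm\Big|
\le N\eps\Big(E(f)^{1/2}\|\xi g\|_{L^2}+E(g)^{1/2}\|\xi f\|_{L^2}\Big).
\]
The bracket on the right is finite by \eqref{eq:BG} and \eqref{eq:decay}, and does not depend on $\eps$. We conclude by letting $\eps\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
For $\psi_1,\psi_2\in C_c(\X)$ put
\[
F(s):=\int_\X\xi\;\heat_s\psi_1\;\heat_{1-s}\psi_2\dm,\qquad s\in[0,1].
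\]
By \eqref{eq:BG}, \eqref{eq:decay} and dominated convergence, $F$ is continuous on $[0,1]$ and can be differentiated under the integral sign on $(0,1)$. Proposition \ref{prop:comm} says that $F'=0$. Therefore
\[
0=F(0)-F(1)=\iint\big(\xi(x)-\xi(y)\big)\,p(x,y,1)\,\psi_1(x)\psi_2(y)\dm(x)\dm(y).
\]
Since $\psi_1,\psi_2$ are arbitrary and $p>0$, we have $\xi(x)=\xi(y)$ for $(\mm\times\mm)$-a.e.\ $(x,y)$. Thus $\xi$ coincides $\mm$-a.e.\ with a constant in $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:const} there is $c\in(0,\infty]$ such that $\theta=c$ $\mm$-a.e., and the assumption forces $c<\infty$. Proposition \ref{prop:RN} then shows that $\theta=c$ also $\haus^N$-a.e., and that $\mm=\theta\haus^N=c\haus^N$.
\end{proof}

\end{document}
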